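\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\UT}{\widetilde{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Localization in a Coulomb gas]
{Anderson localization in a classical Coulomb gas at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger operator with repulsive scatterers placed at the particles of an infinite classical Coulomb gas is studied.
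In every dimension $d\ge 2$ and at every temperature, the spectrum near its infimum is shown to be pure point, with exponentially decaying eigenfunctions and strong dynamical localization.
The Ginibre point process is a special case.
For weak coupling, the interval of localization reaches the mean value of the potential to leading order.
No decay of correlations is needed.
Independence is replaced by a bound on particle deficits in arbitrarily scattered sets and by a Wegner estimate which is uniform in the exterior configuration.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the random Schr\"odinger operator
\begin{equation}
H_X=-\Delta+V_X,\qquad V_X=\gamma\sum_{x\in X}u(\,\cdot-x),
\end{equation}
on $L^2(\R^d)$, where $d\ge2$, $\gamma>0$, and $X$ is a locally finite configuration of points.
We identify $X$ with its counting measure and use the vague topology.
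We make two assumptions:
(i) $u$ is a bounded nonnegative Borel function supported in a ball $B(0,r_0)$, with $\bar u=\int u\,dx>0$, and it is repulsive in the sense that
\begin{equation}
u(tx)\le u(x)\qquad\text{for all }x\in\R^d\text{ and }t\ge1;\label{repulsive}
\end{equation}
(ii) the law $\P$ of $X$ is a bulk limit of the Coulomb gas at an inverse temperature $\beta\in(0,\infty)$.

To explain (ii), let $g$ be the fundamental solution of $-\Delta g=\delta_0$, that is, a positive multiple of $-\log|x|$ for $d=2$ and of $|x|^{2-d}$ for $d\ge3$.
The Coulomb gas, or one-component plasma, is the probability measure $\P_N$ on $(\R^d)^N$ with density proportional to $e^{-\beta\mathcal H_N}$, where
\begin{equation}
\mathcal H_N(x_1,\dots,x_N)=\sum_{i<j}g(x_i-x_j)+\sum_i\frac{|x_i|^2}{2d}.
\end{equation}
Its particles fill the ball $B(0,\rho_N)$ of volume $N$ with density one.
A \emph{bulk limit} is any subsequential weak limit of the laws of $\sum_i\delta_{x_i-o_N}$.
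Here $o_N$ is deterministic or independent of the particles, and $|o_N|\le\kappa\rho_N$ for some $\kappa<1$.
Such limits exist (cf.\ \cite{AS21}, \cite{Tho23}, or Lemma \ref{crowd} below), and they are stationary if $o_N$ is uniform in $B(0,\kappa\rho_N)$.
For $d=2$, $\beta=4\pi$ and $o_N=0$, the limit is the Ginibre point process of intensity one.

Let $\chi_y$ be the indicator function of the unit cube centered at $y\in\Z^d$, and let $\|\cdot\|_{\rm tr}$ be the trace norm.
Our main result is the following.

\begin{thm}\label{main}
For each $\e\in(0,1)$ there exists $\gamma_\e>0$, depending only on $d,\beta,u$ and $\e$, such that the following holds for every $\gamma>0$ and every bulk limit $\P$, with
$$I=[0,E_0),\qquad E_0=(1-\e)(\gamma\wedge\gamma_\e)\,\bar u .$$

{\upshape(i)} Almost surely $\sigma(H_X)=[0,\infty)$, and the spectrum in $I$ is pure point.
There is a constant $m'>0$ such that, almost surely, each eigenfunction $\psi$ with eigenvalue in $I$ satisfies $|\psi(x)|\le C_\psi e^{-m'|x|}$.

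{\upshape(ii)} For each $\zeta\in(0,1)$ there exists $C<\infty$ such that
\begin{equation}
\E\Big[\sup_{|f|\le1_I}\|\chi_yf(H_X)\chi_z\|_{\rm tr}\Big]\le C\exp(-|y-z|^\zeta)\label{dynamical}
\end{equation}
for all $y,z\in\Z^d$, where the supremum is over Borel functions.
\end{thm}

The choice $f(E)=e^{-itE}1_I(E)$ shows that all position moments of a compactly supported initial state, projected on $I$, stay bounded in time.
The number $\gamma\bar u$ is the mean value of the potential.
For $d\ge3$ and small $\gamma$, extended states are expected slightly above it, so the interval $I$ should be optimal to leading order.
We prove nothing about higher energies.

Theorem \ref{main} is derived from two estimates on the gas.
The first bounds the probability of a deficit of particles.

\begin{thm}\label{deficit}
For each $\e>0$ there exists $r=r(d,\beta,\e)$ such that
\begin{equation}
\E\big[e^{-X(A)}\big]\le\exp\big(-(1-\e)|A_r|\big),\qquad A_r=\{y:B(y,r)\subset A\},
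\end{equation}
for every bulk limit and every compact set $A\subset\R^d$.
\end{thm}

For one large cube, sharper information is contained in the local laws of Armstrong and Serfaty \cite{AS21}.
What matters here is that $A$ may consist of any number of pieces at arbitrary distances.

The second is a Wegner estimate.
Let $H_{y,\ell}(X)$ be the Dirichlet restriction of $H_X$ to $B(y,\ell)$, and let $\F(y,r)$ be the $\sigma$-field generated by the restriction of $X$ to $\{x:|x-y|>r\}$.
We define the resonance event
$$\RR(y,n,E,\eta)=\big\{X:\dist\big(E,\sigma(H_{y,\ell}(X))\big)<\eta\text{ for all }\ell\in[n,n+1]\big\}.$$

\begin{thm}\label{wegner}
There exists $C=C(d,\beta,r_0)$ such that
\begin{equation}
\P\big(\RR(y,n,E,\eta)\,\big|\,\F(y,n+r_0+7)\big)\le Cn^{2d+3}\eta\quad\text{a.s.}
\end{equation}
for every bulk limit and all $\gamma>0$, $y\in\R^d$, $n\in\N$ and $E,\eta\in[0,1]$.
\end{thm}

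When the disorder lies in the positions of identical scatterers, localization in dimensions $d\ge2$ has been proved for two main models.
For the Poisson model it is due to Germinet, Hislop and Klein \cite{GHK07} (see also \cite{GK13}), who built on the method of Bourgain and Kenig \cite{BK05}.
For independent bounded displacements of a lattice it is due to Klopp \cite{Klo93} in a semiclassical regime, and to Klopp, Loss, Nakamura and Stolz \cite{KLNS12} under symmetry assumptions.
In both models, distant regions are independent.
For interacting scatterers, Nakagawa \cite{Nak22}, \cite{Nak26} studied the integrated density of states associated with Gibbs point processes.
For correlated random potentials on the lattice, von Dreifus and Klein \cite{vDK91} proved localization under conditions covering Gaussian fields and completely analytic Gibbs fields.
Weak coupling localization below the mean potential was studied for the alloy type model by Klopp \cite{Klo02}.
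We know of no earlier localization theorem for the Coulomb gas in $d\ge2$, even for the Ginibre process.

There are two obstacles to applying these methods.
First, the proof for the Poisson model switches single scatterers on and off.
This is impossible for the planar gas, where the exterior configuration determines the number of points in a ball (\cite{GP17} for the Ginibre process, \cite{Leb24} for general $\beta$).
Second, no mixing property is available for general $\beta$, and the gas is expected to crystallize at low temperature in three dimensions (cf.\ \cite{Lew22}).
Our proof does not depend on the phase of the gas.

Our initial scale estimate adapts one step of the argument by which Fukushima and Ueki \cite[Subsection 3.2]{FU10} bounded the Lifshitz tail of a randomly perturbed lattice; see also \cite{Fuk09}.
That argument has two steps.
A cell which keeps its share of scatterers has a large Neumann eigenvalue, even if all of them gather at one point.
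A cell can lose its share only through long displacements, and a displacement $\xi$ costs $\exp(-|\xi|^\theta)$.
The first step carries over to our setting (Lemma \ref{cell}).
The second has no immediate meaning, since the gas has no reference lattice.
A similar cost, with $\theta=2$, follows from the maximum principle: a deficit near $y$ forces the existence of a particle $x_i$ which gains an energy of order $|x_i-y|^2$ by moving to $y$ (Proposition \ref{displace}).

Several other ideas are borrowed.
The estimation of one-particle moves by Jensen's inequality is the isotropic averaging of Thoma \cite{Tho23}, \cite{Tho25}, who traces it to Lebl\'e and to an argument of Lieb for ground states.
Lemma \ref{crowd} is a conditional variant of his overcrowding bounds.
Lemma \ref{force} is a local form of the classical identity for the mean square force in a liquid.
Wegner estimates by vector fields on the configuration space go back to Klopp \cite{Klo93}, \cite{Klo95}, and condition \eqref{repulsive} is familiar from the breather model \cite{CHM96}.
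The induction on scales follows the multiscale analysis of \cite{FS83}, \cite{vDK89} and \cite{GK01}.
The difference is that we propagate a bound for any number of balls at once, so that independence is never used.

Theorems \ref{deficit}, \ref{wegner} and \ref{main} are proved in Sections \ref{sec-deficit}, \ref{sec-wegner} and \ref{sec-main}, respectively.
Section \ref{appendix} contains two auxiliary lemmas.

\section{Proof of Theorem \ref{deficit}}\label{sec-deficit}
In this section and the next, we work with $N$ particles $\x=(x_1,\dots,x_N)$ and write $X=\sum_i\delta_{x_i}$.
The constants $c,C>0$ depend only on $d$, $\beta$ and $r_0$ unless a subscript indicates otherwise.
All the estimates are uniform in the value of $o_N$, so we may condition on it.

\subsection{Moving one particle}
For a Borel function $f:\R^d\to[0,1]$, let $\Q$ be the probability measure with density proportional to
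$$w(\x)=\exp\Big(-\beta\mathcal H_N(\x)-\sum_if(x_i)\Big).$$
No constant below depends on $f$.
We set
$$U(z)=\frac{|z|^2}{2d}+\sum_jg(z-x_j),\qquad U_i(z)=\frac{|z|^2}{2d}+\sum_{j\ne i}g(z-x_j),$$
and write $\x^{i\to z}$ for the configuration obtained by moving $x_i$ to $z$.
This move changes $\mathcal H_N$ by $U_i(z)-U_i(x_i)$.
Hence Jensen's inequality gives
\begin{equation}
w(\x)\exp\Big(\beta U_i(x_i)-\beta\int U_i\,d\mu\Big)\le e\int w(\x^{i\to z})\,\mu(dz)\label{jensen}
\end{equation}
for any probability measure $\mu$ with bounded density and compact support.

Let $\nu_\delta$ be the uniform probability density on $B(0,\delta)$, and let $\nu=\nu_1$.
The function $g-g*\nu_\delta$ is nonnegative, and by scaling it is at least $c\delta^{2-d}$ for $|x|\le\delta/2$.
Therefore, for $0<\delta\le1$,
\begin{equation}
U_i(x_i)-U_i*\nu_\delta(x_i)\ge c\,n_i(\delta)-1,\label{super}
\end{equation}
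where $n_i(\delta)=\#\{j\ne i:|x_j-x_i|\le\delta/2\}$.

\begin{lem}\label{crowd}
For all $y\in\R^d$ and $r\ge1$,
$$\E_\Q\big[\exp\big(cr^{-d}X(B(y,r))\big)\,\big|\,\F(y,r+3)\big]\le C.$$
\end{lem}

\begin{proof}
It suffices to treat $r=1$, since we can cover $B(y,r)$ by $Cr^d$ unit balls centered in it and use the convexity of the exponential.
Let $Z\ge0$ be bounded and $\F(y,3)$-measurable with $\E_\Q[Z]=1$, and set $F(r)=\E_\Q[ZX(B(y,r))]$.
Suppose $\delta\le1$ and $r+\delta\le3$.
We take $\mu(dz)=\nu_\delta(z-x_i)dz$ in \eqref{jensen}, multiply by $Z1_{B(y,r)}(x_i)$, sum over $i$ and integrate.
The move leaves $Z$ unchanged and ends in $B(y,r+\delta)$.
Thus \eqref{super} gives
\begin{equation}
\E_\Q\Big[Z\sum_{i:\,x_i\in B(y,r)}e^{c\,n_i(\delta)}\Big]\le CF(r+\delta).\label{crowd-1}
\end{equation}
Divide $B(y,r)$ into at most $C\delta^{-d}$ cells of diameter at most $\delta/2$.
By the Schwarz inequality,
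$$X(B(y,r))^2\le C\delta^{-d}\sum_{i:\,x_i\in B(y,r)}(1+n_i(\delta)),$$
and hence $F(r)^2\le C\delta^{-d}F(r+\delta)$.
Iterating along the radii $3-2^{-k}$ and using $F\le N$, we obtain
$$F(2)\le N^{2^{-K}}\prod_{k=0}^{K-1}\big(C2^{d(k+1)}\big)^{2^{-k-1}}$$
for every $K$.
Letting $K\to\infty$ gives $F(2)\le C$.
Finally we use \eqref{crowd-1} with $r=\delta=1$.
One of the cells contains at least $cX(B(y,1))$ particles, so the assertion follows.
\end{proof}

\subsection{The cost of a deficit}
Set $\UT=U*\nu$, so that $\Delta\UT=1-X*\nu$.
For $y\in\R^d$, $D\ge4$ and $0<\e\le1/(4d)$, we define
$$h(z)=\UT(z)-\UT(y)-\e|z-y|^2,\qquad M=\max_{|z-y|\le D}h(z),$$
and the event $G=\{|\nabla\UT|\le\e D/2\text{ on }B(y,D)\}$.
A deficit of particles around $y$ makes $M$ large.
The theorem is therefore reduced to the next estimate.

\begin{prop}\label{displace}
$\Q(G\cap\{M>t\})\le C_\e e^{-ct}$ for all $t\ge0$.
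\end{prop}

\begin{proof}[Proof of Theorem \ref{deficit}]
Let $A'=o_N+A$, and let $\Q_s$ be the measure associated with $f=s1_{A'}$, $0\le s\le1$.
Then
\begin{equation}
\log\E_N\big[e^{-X(A')}\big]=-\int_0^1\E_{\Q_s}[X(A')]\,ds.\label{interpolate}
\end{equation}
By Jensen's inequality and Lemma \ref{crowd}, we have $d\Q_s/d\P_N\le\exp(\E_N[X(A')])\le C_A$.
Take $D=(1-\kappa)\rho_N/2$.
For large $N$ we have $B(y,D)\subset B(0,\rho_N)$ for all $y\in A'$.
Hence Lemma \ref{macro} below shows that $\Q_s(G^c)\to0$ as $N\to\infty$, uniformly in $s$, $o_N$ and $y\in A'$.

Fix $t>0$ with $C_\e e^{-ct}\le\e/2$, and set $\ell=\sqrt{t/\e}$.
For large $N$, the event $\{M\le t\}$ has $\Q_s$-probability at least $1-\e$.
On this event, the mean of $\UT-\UT(y)$ over $\partial B(y,\ell)$ is at most $t+\e\ell^2=2\e\ell^2$.
By Green's formula, this mean equals
$$\frac{\ell^2}{2d}\Big(1-\sum_ik(x_i-y)\Big),\qquad k=\frac{2d}{\ell^2}\,\big(g-g|_{\partial B(0,\ell)}\big)_+*\nu .$$
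Here $k$ is a probability density vanishing outside $B(0,\ell+1)$.
Consequently
$$\E_{\Q_s}\Big[\sum_ik(x_i-y)\Big]\ge(1-\e)(1-4d\e).$$
Integration over $y\in o_N+A_{\ell+1}$ yields $\E_{\Q_s}[X(A')]\ge(1-\e)(1-4d\e)|A_{\ell+1}|$, which we insert in \eqref{interpolate}.
Since $A$ is compact, $e^{-X(A)}$ is lower semicontinuous in $X$, and the bound passes to the limit.
It remains to rename $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{displace}]
Suppose that $G$ occurs and $M>t$.
Since $h(z)<0$ for $D/2<|z-y|\le D$, the maximum is attained at a point $z_*$ with $B(z_*,2)\subset B(y,D)$.
We have $\Delta h=1-2d\e-X*\nu$, and $h$ cannot be strictly subharmonic near $z_*$.
Hence there is a particle $x_i$ with $|x_i-z_*|\le1$.

Let $n=X(B(x_i,4))\ge1$.
On $B(z_*,2)$, the function $M-h$ is nonnegative, its Laplacian is bounded by $Cn$, and it vanishes at the center.
The Harnack inequality with a bounded right hand side (cf.\ \cite[Theorems 8.17 and 8.18]{GT}) gives $h(x_i)\ge M-C_0n$.
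Using \eqref{super} and the fact that $g*\nu$ is Lipschitz continuous, we obtain
\begin{equation}
\begin{split}
U_i(x_i)-U_i*\nu(y)&\ge\UT(x_i)-\UT(y)-g*\nu(0)+g*\nu(y-x_i)-1\\
&\ge t-C_0n+\frac\e2|x_i-y|^2-C_\e .
\end{split}\label{gain}
\end{equation}

Let $\mathcal C$ be the event that $C_0X(B(z,4))>t/2+\e|z-y|^2/4$ for some $z\in\R^d$.
We cover $B(z,4)$ by $B(q,4+\sqrt d)$, where $q\in y+\Z^d$ is nearest to $z$.
Then Lemma \ref{crowd} gives
$$\Q(\mathcal C)\le C\sum_{q\in y+\Z^d}\exp\big(-ct-c\e|q-y|^2\big)\le C_\e e^{-ct}.$$
On $(G\cap\{M>t\})\setminus\mathcal C$, it follows from \eqref{gain} and \eqref{jensen} that
$$w(\x)\le C_\e e^{-\beta t/2}\sum_{i=1}^Ne^{-\beta\e|x_i-y|^2/4}\int w(\x^{i\to z})\,\nu(z-y)\,dz .$$
We integrate the right hand side over all $\x$.
In the $i$-th term, $x_i$ appears only in the Gaussian factor.
Thus the probability of this event is at most $C_\e e^{-\beta t/2}\E_\Q[X*\nu(y)]$, and the last expectation is bounded by Lemma \ref{crowd}.
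\end{proof}

\section{Proof of Theorem \ref{wegner}}\label{sec-wegner}
We write $\RR=\RR(y,n,E,\eta)$.
Let $\vartheta:\R^d\to[0,1]$ be smooth, equal to one on $B(0,n+r_0+1)$ and supported in $B(0,n+r_0+2)$, with $|\nabla\vartheta|\le C$.
Let $\Phi_s$ be the flow of the vector field $v(x)=\vartheta(x-y)(x-y)$.
It acts on a configuration by moving each point.
We set $s_0=1/(2n)$.

\subsection{Motion of the eigenvalues}
The first estimate is deterministic.

\begin{lem}\label{dilate}
For every $X$, the set $\{s\in[0,s_0]:\Phi_sX\in\RR\}$ has Lebesgue measure at most $Cn^{d+2}\eta$.
\end{lem}

\begin{proof}
We may take $y=0$.
Since the flow moves points outward, $\Phi_sX$ and $e^sX$ coincide in $B(0,n+r_0+1)$.
Hence their potentials coincide in $B(0,n+1)$.
Note that $e^sn\in[n,n+1]$ for $s\in[0,s_0]$.
Let $\mu_j(s)$ be the $j$-th eigenvalue of $H_{0,e^sn}(\Phi_sX)$.
By scaling, it is the $j$-th Dirichlet eigenvalue of
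$$-e^{-2s}\Delta+\gamma\sum_{x\in X}u\big(e^s(\,\cdot-x)\big)$$
in $B(0,n)$.
The potential is nonincreasing in $s$ by \eqref{repulsive}, and $-\Delta\ge n^{-2}$ on this ball.
The min-max principle gives
$$\mu_j(s')\le\mu_j(s)-\frac{s'-s}{2n^2}\qquad(0\le s\le s'\le s_0).$$
So $\{s:|\mu_j(s)-E|<\eta\}$ has measure at most $4n^2\eta$.
This set is empty unless the $j$-th Dirichlet eigenvalue of $-\Delta$ in $B(0,n+1)$ is less than $2$, which leaves at most $Cn^d$ values of $j$.
If $\Phi_sX\in\RR$, then $s$ lies in one of these sets.
\end{proof}

\subsection{Averaging along the flow}
From now on $f=0$, so that $w=e^{-\beta\mathcal H_N}$.
We have to show that $w$ does not vary too fast along the flow.
The field of the exterior particles may be arbitrarily large, but it is harmonic in the interior, and this is enough.

\begin{lem}\label{force}
For any $y'\in\R^d$ and any distinct positions of the particles other than $x_i$,
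$$\int_{B(y',1)}|\nabla_{x_i}w|\,dx_i\le C\int_{B(y',2)}w\,dx_i.$$
\end{lem}

\begin{proof}
As a function of $x_i$, the weight $w$ is a constant multiple of $e^{-\beta U_i}$.
Let $W$ be a mollification of $U_i$, so that $\Delta W\le1$.
Take $\varphi\in C_0^\infty(B(y',2))$ with $\varphi=1$ on $B(y',1)$.
Integration by parts gives
\begin{align*}
\int\varphi^2\beta^2|\nabla W|^2e^{-\beta W}
&=\int\big(\beta\varphi^2\Delta W+2\beta\varphi\nabla\varphi\cdot\nabla W\big)e^{-\beta W}\\
&\le\int\Big(\beta\varphi^2+2|\nabla\varphi|^2+\frac12\varphi^2\beta^2|\nabla W|^2\Big)e^{-\beta W}.
\end{align*}
Therefore $\int_{B(y',1)}|\nabla W|^2e^{-\beta W}\le C\int_{B(y',2)}e^{-\beta W}$.
Since $U_i$ is locally bounded from below, we can remove the mollification by Fatou's lemma on the left and bounded convergence on the right.
The Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wegner}]
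Let $Z\ge0$ be bounded and $\F(y,n+r_0+7)$-measurable.
It is invariant under the flow.
We also write $\Phi_s$ for the induced flow on $(\R^d)^N$, and set
$$w_s(\x)=w(\Phi_s\x)\det D\Phi_s(\x),\qquad J(\x)=\sum_i\mathrm{div}_{x_i}\big(v(x_i)w(\x)\big).$$
Distinct particles never collide under the flow.
Hence $w_s(\x)$ is smooth in $s$ for almost every $\x$, and $\partial_sw_s=J(\Phi_s\x)\det D\Phi_s(\x)$.

We have $|v|+|\mathrm{div}\,v|\le Cn$.
Covering the support of $v$ by unit balls with bounded overlap and using Lemmas \ref{force} and \ref{crowd}, we get
$$\int Z|J|\,d\x\le Cn\int ZX(B(y,n+r_0+4))\,w\,d\x\le Cn^{d+1}\int Zw\,d\x .$$
Since $\sup_{s\le s_0}w_s\le w+\int_0^{s_0}|\partial_sw_s|\,ds$, a change of variables gives
$$\int Z\sup_{0\le s\le s_0}w_s\,d\x\le(1+Cs_0n^{d+1})\int Zw\,d\x .$$
By the same change of variables and Lemma \ref{dilate},
\begin{align*}
\int Z1_\RR\,w\,d\x&=\frac1{s_0}\int_0^{s_0}ds\int Z(\x)1_\RR(\Phi_s\x)w_s(\x)\,d\x\\
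&\le\frac{Cn^{d+2}\eta}{s_0}\int Z\sup_{0\le s\le s_0}w_s\,d\x
\le Cn^{2d+3}\eta\int Zw\,d\x .
\end{align*}
This proves the estimate for $\P_N$, uniformly in $N$ and $y$.

To pass to the limit, we check that $\RR$ is open.
If $X_k\to X$ and $\ell_k\to\ell$, then the functions $V_{X_k}(y+\ell_k\,\cdot\,)$ are uniformly bounded on $B(0,1)$ and converge in every $L^p(B(0,1))$, $p<\infty$.
So each eigenvalue of $H_{y,\ell}(X)$ is jointly continuous in $(X,\ell)$, and openness follows from the compactness of $[n,n+1]$.
Now let $Z\ge0$ be a bounded continuous function of the restriction of $X$ to $\{|x-y|>n+r_0+7\}$.
Then $Z1_\RR$ is lower semicontinuous, and hence $\E[Z1_\RR]\le Cn^{2d+3}\eta\,\E[Z]$ for every bulk limit.
An inequality between finite measures on a Polish space can be tested on such functions, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}
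In this section the constants may also depend on $u$ and $\e$.
We set $\gamma_*=\gamma\wedge\gamma_\e$ and define
\begin{gather*}
L_0=\lceil1/\gamma_*\rceil,\qquad a_0=(\log L_0)^2,\qquad J_k=2^{k+2},\\
L_{k+1}=100(k+1)^2J_kL_k,\qquad a_{k+1}=J_ka_k/2,\qquad\eta_k=e^{-3a_k/2}.
\end{gather*}
We take $\gamma_\e$ so small that $E_0\le1$ and $L_0$ is as large as required below.
Since $a_k\ge2^k(\log L_0)^2$ and $\log L_{k+1}\le\log L_0+C(k+1)^2$, we have
\begin{equation}
\sup_{k\ge0}\frac{\log L_{k+1}}{a_k}\to0\qquad\text{as }L_0\to\infty.\label{logs}
\end{equation}
Moreover, for fixed $L_0$,
\begin{equation}
\log a_k\sim\log L_k\sim\log L_{k+1}\sim\frac{\log2}2\,k^2\qquad\text{as }k\to\infty.\label{growth}
\end{equation}
By a \emph{solution at energy $E$} we mean a real weak solution of $-\Delta\psi+V_X\psi=E\psi$.
Solutions are continuous.
The multiscale analysis is summarized in the following statement.

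\begin{prop}\label{msa}
If $\gamma_\e$ is small, then there exist $m>0$ and events $\B_k(y,E)$, for $k\ge0$, $y\in\Z^d$ and $E\in[0,E_0]$, with the following properties.

{\upshape(a)} If $y_1,\dots,y_p\in\Z^d$ have mutual distances at least $4L_k$, then
$$\P\Big(\bigcap_{j=1}^p\B_k(y_j,E)\Big)\le e^{-pa_k}.$$

{\upshape(b)} Suppose that $\B_k(y,E)$ does not occur, $E'\in[0,E_0]$ and $|E'-E|\le\eta_k$.
Then every solution $\psi$ at energy $E'$ in a neighborhood of $\overline{B(y,L_k)}$ satisfies
\begin{equation}
\sup_{B(y,\sqrt d)}|\psi|\le e^{-mL_k}\sup_{B(y,L_k)}|\psi|.\label{decay}
\end{equation}
\end{prop}

We deduce localization from it in Subsection \ref{sub-loc}, and prove it in Subsections \ref{sub-initial} and \ref{sub-induction}.
The spectrum is identified in Subsection \ref{sub-spectrum}.

\subsection{Localization}\label{sub-loc}
For $y,z\in\Z^d$ with $|y-z|\ge4L_k$, let
$$\mathcal D_k(y,z)=\bigcup_{E\in\eta_k\Z\cap[0,E_0]}\B_k(y,E)\cap\B_k(z,E).$$
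By (a), we have
\begin{equation}
\P(\mathcal D_k(y,z))\le2\eta_k^{-1}e^{-2a_k}=2e^{-a_k/2}.\label{two}
\end{equation}
Outside $\mathcal D_k(y,z)$, for each $E'\in[0,E_0]$, the estimate \eqref{decay} is valid at $y$ or at $z$.

\begin{proof}[Proof of \eqref{dynamical}]
Let $\phi_j$ be real orthonormal eigenfunctions of $H_{0,T}(X)$ corresponding to the eigenvalues in $[0,E_0]$, where $T$ is large.
The heat kernel of $H_{0,T}(X)$ is dominated by the free one, so $\sum_j\phi_j(x)^2\le e(4\pi)^{-d/2}\le1$.
Thus
$$Q=\sum_j\|\chi_y\phi_j\|_2\|\chi_z\phi_j\|_2\le1.$$
Outside $\mathcal D_k(y,z)$, it follows from \eqref{decay} and Lemma \ref{elliptic} (a) that each $\phi_j$ satisfies
$$\|\chi_y\phi_j\|_2\le Ce^{-mL_k}\|\phi_j\|_{L^2(B(y,L_k+1))}$$
or the same bound with $z$ in place of $y$.
By the Schwarz inequality, we then have $Q\le CL_k^{d/2}e^{-mL_k}$.

If $f$ is continuous, has compact support in $(-\infty,E_0)$ and satisfies $|f|\le1$, then $\|\chi_yf(H_{0,T})\chi_z\|_{\rm tr}\le Q$.
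As $T\to\infty$, the operators $H_{0,T}\oplus0$ converge to $H_X$ in the strong resolvent sense, because $C_0^\infty(\R^d)$ is a core for $H_X$.
The trace norm is lower semicontinuous under strong convergence, so both bounds on $Q$ hold for $\|\chi_yf(H_X)\chi_z\|_{\rm tr}$.
They extend to Borel functions with $|f|\le1_I$, since $f(H_X)$ is then a strong limit of such continuous functions of $H_X$.
This also shows that the supremum in \eqref{dynamical} is measurable.

Consequently the left hand side of \eqref{dynamical} is always at most one, and it is at most
$$2e^{-a_k/2}+CL_k^{d/2}e^{-mL_k}\qquad\text{if }4L_k\le|y-z|<4L_{k+1}.$$
In view of \eqref{growth}, this proves \eqref{dynamical} for every $\zeta<1$.
\end{proof}

\begin{proof}[Proof of spectral localization]
By \eqref{dynamical}, almost surely
$$\sum_{y\in\Z^d}\sup_{t\in\R}\|\chi_ye^{-itH_X}1_I(H_X)\chi_z\|<\infty\qquad\text{for all }z\in\Z^d.$$
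The RAGE theorem (cf.\ \cite[Section 5.2]{Tes}) shows that the range of each $1_I(H_X)\chi_z$ lies in the pure point subspace.
These ranges span a dense subspace of the range of $1_I(H_X)$.
Hence the spectrum in $I$ is pure point.

By \eqref{two} and the Borel--Cantelli lemma, almost surely none of the events $\mathcal D_k(y,z)$ with $|y|,|z|\le12L_{k+1}$ occurs for large $k$.
Let $\psi$ be a real eigenfunction with eigenvalue in $I$.
It is bounded by Lemma \ref{elliptic} (a).
Choose $y\in\Z^d$ such that $\psi$ does not vanish identically on $B(y,\sqrt d)$.
Then \eqref{decay} fails at $y$ for all large $k$.
So it holds at every $z\in\Z^d$ with $4L_k\le|z-y|\le11L_{k+1}$.

Let $8L_k\le|x-y|\le8L_{k+1}$.
Applying \eqref{decay} at a lattice point nearest to $x$, we find $x'$ with $|x'-x|\le2L_k$ and $|\psi(x)|\le e^{-mL_k}|\psi(x')|$.
This step can be made $\lfloor|x-y|/(8L_k)\rfloor$ times without leaving the above range of $z$.
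Therefore $|\psi(x)|\le e^{-m|x-y|/16}\|\psi\|_\infty$ for all large $|x|$.
\end{proof}

\subsection{The initial scale}\label{sub-initial}
We set $\delta=\e/5$ and $R=a_0$, and divide $\R^d$ into cubes of side $R$ centered at the points of $R\Z^d$.
For such a cube $\Lambda$, let $\Lambda'$ be the closed concentric cube of side $R-2r_0$.
We call $\Lambda$ \emph{sparse} if $X(\Lambda')<(1-3\delta)R^d$.
For $p$ distinct cubes, we apply Theorem \ref{deficit}, with $\delta$ in place of $\e$, to the union of their inner cubes.
Together with Chebyshev's inequality, it gives
\begin{equation}
\begin{split}
&\P(\text{all the $p$ cubes are sparse})\\
&\qquad\le\exp\big(p(1-3\delta)R^d-p(1-\delta)(R-2r_0-2r)^d\big)\le e^{-p\delta R^d}
\end{split}\label{sparse}
\end{equation}
when $L_0$ is large.

\begin{lem}\label{cell}
If $\gamma_\e$ is small and $\Lambda$ is not sparse, then
$$\int_\Lambda\big(|\nabla\phi|^2+V_X\phi^2\big)dx\ge(1-4\delta)\gamma_*\bar u\int_\Lambda\phi^2dx$$
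for all real $\phi\in H^1(\Lambda)$.
\end{lem}

\begin{proof}
We keep exactly $\lceil(1-3\delta)R^d\rceil\le R^d$ of the points in $\Lambda'$ and lower the coupling to $\gamma_*$.
This gives a potential $W\le V_X$ whose mean $\overline W$ over $\Lambda$ is at least $(1-3\delta)\gamma_*\bar u$.
Even if all the points coincide, we have $\|W\|_\infty\le\gamma_*R^d\|u\|_\infty\le\delta R^{-2}$ for small $\gamma_*$.
Write $\phi=\overline\phi+\phi_1$, where $\overline\phi$ is the mean of $\phi$.
Then $\phi^2\ge(1-\delta)\overline\phi{}^2-(\delta^{-1}-1)\phi_1^2$, and the Poincar\'e inequality gives $\|\nabla\phi\|_2^2\ge R^{-2}\|\phi_1\|_2^2\ge\delta^{-1}\|W\|_\infty\|\phi_1\|_2^2$.
Therefore
$$\int_\Lambda\big(|\nabla\phi|^2+W\phi^2\big)dx\ge(1-\delta)\overline W|\Lambda|\overline\phi{}^2+\|W\|_\infty\|\phi_1\|_2^2\ge(1-\delta)\overline W\|\phi\|_2^2.\qedhere$$
\end{proof}

For every $E$, we define $\B_0(y,E)$ as the event that some sparse cube meets $B(y,L_0)$.
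There are at most $(3L_0)^d$ cubes meeting this ball, and they lie in $B(y,2L_0)$.
Since $(3L_0)^de^{-\delta R^d}\le e^{-a_0}$ for large $L_0$, property (a) for $k=0$ follows from \eqref{sparse}.

Suppose that $\B_0(y,E)$ does not occur, and define $\tau>0$ by $4\tau^2=\delta\gamma_*\bar u$.
Summing Lemma \ref{cell} over the cubes, we get $H_{y,L_0}(X)\ge E_0+4\tau^2$.
Let $\psi$ be a solution at an energy in $[0,E_0]$, and set $F(x)=(e^{\tau(L_0-|x-y|)}-1)_+$.
Then $|\nabla F|^2\le2\tau^2(F^2+1)$ in $B(y,L_0)$.
Lemma \ref{elliptic} (b) gives
$$4\tau^2\int F^2\psi^2dx\le2\tau^2\int_{B(y,L_0)}(F^2+1)\psi^2dx,$$
that is, $\|F\psi\|_2\le\|\psi\|_{L^2(B(y,L_0))}$.
Since $\tau L_0\ge c\sqrt{L_0}$, Lemma \ref{elliptic} (a) now yields
$$\sup_{B(y,\sqrt d)}|\psi|\le CL_0^{d/2}e^{-c\sqrt{L_0}}\sup_{B(y,L_0)}|\psi|.$$
For large $L_0$, this proves (b) for $k=0$ with the rate $m_0=10a_0/L_0$.

\subsection{The induction}\label{sub-induction}
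We define $\B_{k+1}(y,E)$ as the union of the following two events:
\begin{itemize}
\item[(R)] $\RR(y,n,E,2\eta_{k+1})$ occurs for some integer $1\le n\le L_{k+1}$;
\item[(S)] $\B_k(z,E)$ occurs for $J_k$ points $z\in\Z^d\cap B(y,L_{k+1})$ with mutual distances at least $4L_k$.
\end{itemize}
By induction, $\B_k(y,E)$ is determined by the restriction of $X$ to $B(y,2L_k)$, and the same is true of (R) and (S) at level $k$.

\begin{proof}[Proof of Proposition \ref{msa} {\upshape(a)}]
Assume (a) at level $k$ for all $p$, and let $y_1,\dots,y_p$ have mutual distances at least $4L_{k+1}$.
Fix $S\subset\{1,\dots,p\}$, and consider the event that (S) occurs at $y_j$ for $j\in S$ and (R) occurs at $y_j$ for $j\notin S$.
For each $j$, the events at the other centers are $\F(y_j,2L_{k+1})$-measurable.
Hence Theorem \ref{wegner} lets us remove the events (R) one after another, each with a factor
$$\pi_1=CL_{k+1}^{2d+4}\eta_{k+1}.$$
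If the remaining events all occur, then $\B_k(z,E)$ occurs at $J_k\#S$ points with mutual distances at least $4L_k$.
By the induction hypothesis and a union bound over these points, this has probability at most $\pi_2^{\#S}$, where
$$\pi_2=\big((3L_{k+1})^de^{-a_k}\big)^{J_k}.$$
Summing over $S$ gives the bound $(\pi_1+\pi_2)^p$.
By \eqref{logs}, we have $\pi_1\le e^{-a_{k+1}}/2$ and $\pi_2\le e^{-3J_ka_k/4}\le e^{-a_{k+1}}/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{msa} {\upshape(b)}]
Assume (b) at level $k$ with a rate $m_k\in[m_0/3,m_0]$.
Suppose that $\B_{k+1}(y,E)$ does not occur, and let $\psi$ be a solution at an energy $E'\in[0,E_0]$ with $|E'-E|\le\eta_{k+1}$.
We set
$$\Psi(r)=\sup_{B(y,r)}|\psi|,\qquad T=L_k+d+3,\qquad n_j=jT.$$
An integer $j$ with $1\le j\le L_{k+1}/T-1$ is called \emph{clean} if $\B_k(z,E)$ fails for all $z\in\Z^d$ with $\big||z-y|-n_j\big|\le1+\sqrt d$.

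Since (S) fails, the points $z\in\Z^d\cap B(y,L_{k+1})$ at which $\B_k(z,E)$ occurs are covered by fewer than $J_k$ balls of radius $4L_k$.
Each ball spoils at most $10$ values of $j$.
So the number of clean $j$ is at least
$$\frac{L_{k+1}}T-11J_k\ge(1-\e_k)\frac{L_{k+1}}{L_k},\qquad\e_k=\frac{d+3}{L_k}+\frac{11}{100(k+1)^2}.$$

For a clean $j$, the induction hypothesis gives $|\psi|\le e^{-m_kL_k}\Psi(n_{j+1}-2)$ on the shell $n_j-1\le|x-y|\le n_j+1$.
Since (R) fails, there exists $\ell\in[n_j,n_j+1]$ with $\dist(E',\sigma(H_{y,\ell}))\ge\eta_{k+1}$.
Lemma \ref{elliptic} (c) and \eqref{logs} then give
\begin{align*}
\Psi(n_j-2)&\le CL_{k+1}^d\eta_{k+1}^{-1}e^{-m_kL_k}\Psi(n_{j+1}-2)\\
&\le e^{2a_{k+1}-m_kL_k}\Psi(n_{j+1}-2).
\end{align*}
For the other $j$, we only use the monotonicity of $\Psi$.
Note that
$$\frac{2a_{k+1}}{L_k}=\frac{2^{k+2}a_k}{L_k}\le\frac{4a_0}{100^kL_0}=\frac{0.4\,m_0}{100^k},$$
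which is smaller than $m_k$.
Chaining the inequalities, we obtain (b) at level $k+1$ with the rate
$$m_{k+1}=(1-\e_k)\Big(m_k-\frac{2a_{k+1}}{L_k}\Big)\ge m_k-\e_km_0-\frac{0.4\,m_0}{100^k}.$$
For large $L_0$ we have $\sum_k\e_k\le0.2$.
Hence $m_{k+1}\ge(1-0.2-0.41)m_0\ge m_0/3$, and (b) holds for all $k$ with $m=m_0/3$.
\end{proof}

\subsection{The spectrum}\label{sub-spectrum}
It remains to prove that $\sigma(H_X)=[0,\infty)$.
Since we do not assume ergodicity, we use the following conditional bound.

\begin{lem}\label{hole}
For each $r\ge1$ there exists $c_r>0$ such that, for all $N$ and $y$,
$$\P_N\big(X(B(y,r))=0\,\big|\,\F(y,4r+3)\big)\ge c_r.$$
\end{lem}

\begin{proof}
Let $Z\ge0$ be bounded and $\F(y,4r+3)$-measurable with $\E_N[Z]=1$, and set $p_k=\E_N[Z:X(B(y,r))=k]$.
In \eqref{jensen}, take for $\mu$ the uniform distribution on $\{z:2r\le|z-x_i|\le3r\}$.
By superharmonicity, $\int U_i\,d\mu\le U_i(x_i)+Cr^2$.
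This move takes a particle from $B(y,r)$ to $B(y,4r)\setminus B(y,r)$.
Summing over the particles in $B(y,r)$ and integrating, we get
$$kp_k\le C_r\E_N\big[ZX(B(y,4r)):X(B(y,r))=k-1\big]\le C_r\sqrt{p_{k-1}}$$
for $k\ge1$, where we used the Schwarz inequality and Lemma \ref{crowd}.
By the same lemma, $\sum_{k\le Cr^d}p_k\ge1/2$.
Hence one of these $p_k$ is bounded from below, and then so is $p_0$.
\end{proof}

Take $p$ open balls of radius $r$ whose centers have mutual distances at least $5r+4$.
By Lemma \ref{hole}, the event that each of them contains a particle has probability at most $(1-c_r)^p$.
This event is open, so the bound also holds for $\P$.
Letting $p\to\infty$, we see that almost surely $V_X$ vanishes on arbitrarily large balls.
Weyl's criterion gives $[0,\infty)\subset\sigma(H_X)$, and the opposite inclusion follows from $V_X\ge0$.
The proof of Theorem \ref{main} is complete.
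\qed

\section{Appendix}\label{appendix}
The first lemma was used in the proof of Theorem \ref{deficit}.
It is the only place where the macroscopic behavior of the gas enters.

\begin{lem}\label{macro}
As $N\to\infty$, $\rho_N^{-1}\sup_{B(0,\rho_N)}|\nabla\UT|\to0$ in $\P_N$-probability.
\end{lem}

\begin{proof}
We use the following case of a result of Chafa\"\i, Hardy and Ma\"\i da \cite[Corollary 1.7]{CHM18}.
Let $c_d$ be the constant for which $c_dg$ equals $-\log|x|$ or $|x|^{2-d}$, and let $b>0$.
Suppose that $(z_1,\dots,z_N)$ has density proportional to
$$\exp\Big(-\frac{\beta_N}2\Big(\sum_{i\ne j}c_dg(z_i-z_j)+Nb\sum_i|z_i|^2\Big)\Big)$$
and that $N\beta_N/\log N\to\infty$.
Then $N^{-1}\sum_i\delta_{z_i}$ converges almost surely, in the Wasserstein distance $W_1$, to the equilibrium measure, which is the uniform probability measure of density $bd/c_d$ on a centered ball.

This applies to $z_i=x_i/\rho_N$, with $\beta_N=\beta\rho_N^{2-d}/c_d$ and $b=c_d/(d|B(0,1)|)$.
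Hence $\sigma_N(z)=X*\nu(\rho_Nz)$ converges to $1_{B(0,1)}$ in the bounded Lipschitz distance, in probability.
Since $\nabla g*1_{B(0,1)}(z)=-z/d$ for $|z|\le1$, we have
$$\rho_N^{-1}\nabla\UT(\rho_Nz)=\nabla g*(\sigma_N-1_{B(0,1)})(z)\qquad(|z|\le1).$$
By a smooth cutoff, we split $\nabla g$ into a part supported in $B(0,\delta)$ and a bounded Lipschitz part.
For fixed $\delta<1$, the contribution of the latter tends to zero in probability, uniformly in $z$.
By H\"older's inequality, the contribution of the former is at most
$$\|\nabla g\|_{L^{(d+1)/d}(B(0,\delta))}\,\|\sigma_N-1_{B(0,1)}\|_{L^{d+1}(B(0,2))}.$$
The second factor has bounded expectation by Lemma \ref{crowd}, and the first tends to zero as $\delta\downarrow0$.
\end{proof}

The second lemma collects standard estimates used in Section \ref{sec-main}.
Their constants depend only on $d$, and in particular not on the size of $V_X$.

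\begin{lem}\label{elliptic}
Let $\psi$ be a solution at an energy $E\in[0,1]$ in a neighborhood of $\overline{B(y,\ell)}$.

{\upshape(a)} If $B(x,1)\subset B(y,\ell)$, then $|\psi(x)|\le C\|\psi\|_{L^2(B(x,1))}$.

{\upshape(b)} If $F$ is Lipschitz and vanishes outside $B(y,\ell)$, then
$$\int\big(|\nabla(F\psi)|^2+(V_X-E)F^2\psi^2\big)dx=\int|\nabla F|^2\psi^2dx.$$

{\upshape(c)} If $\ell\ge3$ and $\dist(E,\sigma(H_{y,\ell}(X)))\ge\eta$, then
$$\sup_{B(y,\ell-2)}|\psi|\le C\ell^d\eta^{-1}\sup_{\ell-1\le|x-y|\le\ell}|\psi|.$$
\end{lem}

\begin{proof}
Since $V_X\ge0$, Kato's inequality gives $\Delta|\psi|\ge-|\psi|$.
Thus (a) is the local bound for subsolutions (cf.\ \cite[Theorem 8.17]{GT}).
Testing the equation against $F^2\psi$ gives (b).

For (c), let $\Sigma$ be the shell $\ell-1\le|x-y|\le\ell$.
Take a smooth cutoff $\varphi$, with derivatives bounded by $C$, which equals one on $B(y,\ell-2/3)$ and vanishes outside $B(y,\ell-1/3)$.
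We apply (b) with a function $F$ supported in $\Sigma$ and equal to one on the support of $\nabla\varphi$.
This gives $\|\nabla\varphi\cdot\nabla\psi\|_2\le C\|\psi\|_{L^2(\Sigma)}$.
Since $(H_{y,\ell}-E)(\varphi\psi)=-2\nabla\varphi\cdot\nabla\psi-\psi\Delta\varphi$, we obtain $\|\varphi\psi\|_2\le C\eta^{-1}\|\psi\|_{L^2(\Sigma)}$.
Now (c) follows from (a).
\end{proof}

\end{document}
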